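\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\mb}[1]{\mathbb{#1}}
\newcommand{\F}{\mb F}
\newcommand{\Z}{\mb Z}
\newcommand{\CP}{\mb{CP}}
\newcommand{\cF}{\overline{\mb F}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator*{\colim}{colim}

\title{A note on periodic cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that Kennard's periodicity conjecture, a proposed generalization of the Hopf invariant one theorem, is false at the prime $3$, but holds at every prime once the range of periodicity is long enough.
\end{abstract}

\section{Introduction}

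A class $x\in H^k(X;\F_p)$ on a connected space \emph{induces periodicity up to degree $c$} if multiplication by $x$, as a map $H^i\to H^{i+k}$, is surjective for $0\le i<c-k$ and injective for $0<i\le c-k$. The generator of a truncated polynomial algebra is the basic example. Such classes also arise in geometry: Wilking obtained them from transverse totally geodesic submanifolds in positive curvature \cite{wilking}.

Suppose that $x$ is nonzero, induces periodicity up to degree $pk$, and has minimal degree among such classes. Kennard used Steenrod operations to show that $k$ is a power of $2$ when $p=2$, and that $k=2\lambda p^r$ with $\lambda\mid p-1$ when $p$ is odd. This is the basis of his four-periodicity theorem \cite{kennard}. In the same paper he conjectured that more is true:
\begin{itemize}
\item if $p=2$ then $k\in\{1,2,4,8\}$, and $k\ne8$ if the periodicity extends up to degree $3k$;
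\item if $p$ is odd then $k=2\lambda$ for some $\lambda\mid p-1$.
\end{itemize}
When the cohomology is generated by $x$, these are theorems of Adams, Toda, Liulevicius, and Shimada--Yamanoshita \cite{adams,toda-note,liulevicius,sy}. Harper and Kennard have proved a further special case at $p=2$ with secondary operations \cite{harper-kennard}. We know of no earlier counterexample, and of no general result that goes beyond the restriction coming from Steenrod operations.

We prove the following two results.

\begin{thm}\label{thm:false}
There is a simply connected finite complex whose mod-$3$ cohomology is the quotient of
\[
\F_3[x,y,z]/(y^2,yz,z^2),\qquad |x|=6,\quad |y|=2,\quad |z|=4,
\]
by the elements of degree greater than $18$.
\end{thm}

Here $x$ induces periodicity up to degree $18$, and every class of smaller positive degree squares to zero. The conjecture allows only the degrees $2$ and $4$ at this prime, and so it is false.

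\begin{thm}\label{thm:true}
For each prime $p$ and each $k>0$ there is an integer $c=c(p,k)$ with the following property. On any connected space, a nonzero class $x\in H^k(X;\F_p)$ which induces periodicity up to degree $c$ is a scalar multiple of a power of a class $y$, where $|y|\in\{1,2,4\}$ if $p=2$, and $|y|=2\lambda$ with $\lambda\mid p-1$ if $p$ is odd.
\end{thm}

A root of $x$ induces periodicity as well \cite{kennard}, so the conjecture holds in this range. In particular, it holds for spaces whose cohomology is periodic in all degrees. The constant $c$ does not depend on the Betti numbers of $X$.

The idea behind Theorem~\ref{thm:true} comes from Lawson's note \cite{lawson}. There, power operations alone permit a generator of $\F_2[x]/(x^3)$ in any degree $2^j$, while an $E_\infty$ structure does not: Mandell's theorem \cite{mandell} turns a coconnective $E_\infty$ algebra into a space, to which unstable homotopy theory applies. We use this on an $E_\infty$ algebra which is not handed to us as the cochains of anything, namely an ultraproduct of the cochains on a sequence of counterexamples. The resulting profinite space is periodic in all degrees, and can be studied with Lannes' theory. Passing to a centralizer and then dividing by $B\Z/p$ is a method used by Aguad\'e, Broto, and Notbohm for particular algebras of Krull dimension one \cite{abn}.

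Theorem~\ref{thm:false} is a direct construction, and shows that some enlargement of the range is necessary. The $3$-local cohomology of the example is the subring of $H^*(\CP^9)$ generated by the Chern classes of three copies of the canonical line bundle.

Two things are not settled here. The proof of Theorem~\ref{thm:true} gives no value for $c(p,k)$, and we do not decide whether the conjecture holds in its original range when $p\neq3$.

\section{A bundle over a Moore space}

In this section and the next, spaces are localized at $3$ and $\Z$ stands for $\Z_{(3)}$. Write $P^n(q)=S^{n-1}\cup_q e^n$ and $P^n=P^n(3)$. The \emph{Hurewicz image} of a map $P^{n+1}\to W$ is the image of the top class of $P^n$ in $H_n(\Omega W;\F_3)$. The homotopy groups of spheres that we need can be found in \cite{toda}.

Let $G=\CP^\infty$, with generator $t\in H^2(G)$, and let $b_m\in H_{2m}(G)$ be dual to $t^m$. Thus $b_mb_n=\binom{m+n}{m}b_{m+n}$. Let $M=P^3$, and let $X_0$ be the homotopy fiber of a generator $M\to K(\Z,3)$. This is a principal $G$-bundle over $M$. It is trivial over $S^2$, and we write $s\in H_2(X_0)$ for the class of a section over $S^2$.

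\begin{prop}\label{prop:homology}
The homology of $X_0$ is concentrated in even degrees. The torsion subgroup of $H_{2m}(X_0)$ is zero unless $m=3j>0$, when it is generated by the element
\[
\theta_j=sb_{3j-1}-jb_{3j}
\]
of order $3$. Modulo torsion, $H_{2m}(X_0)$ is free on $b_m$ if $3\mid m$, and on $b_m/3$ otherwise. Moreover, $\theta_1b_3=10\theta_2$.
\end{prop}

\begin{proof}
The space $X_0$ is obtained from $S^2\times G$ by attaching $D^3\times G$ along a $G$-equivariant map. With a suitable choice of sign, this map sends the fundamental class of $\partial D^3$ to $3s-b_1$. Therefore $H_{2m}(X_0)$ is generated by $b_m$ and $sb_{m-1}$, subject to $3sb_{m-1}=mb_m$, and there is no odd homology. All the claims follow.
\end{proof}

Our goal is to kill $\theta_1$ and $\theta_2$ without creating new homology. A symmetry will dispose of half of the obstructions.

Let $C_2$ act on $M=\Sigma P^2$ by reflecting the suspension coordinate, and on $K(\Z,3)$ by negation. It then acts on $X_0$, and by $(-1)^m$ on $H_{2m}(X_0)$. Since $2$ is invertible, the homology and homotopy groups of a pointed $C_2$-space split into \emph{even} and \emph{odd} parts, marked $+$ and $-$. For the same reason, an even or odd map out of a Moore space can be made equivariant in the homotopy coherent sense, for the trivial action or the reflection respectively.

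Write $\tilde W$ for the $2$-connected cover of $W$. The map $\tilde X_0\to X_0$ is a circle bundle whose Euler class restricts to $3t$ on $G$. The Gysin sequence shows that the nonzero reduced homology groups of $\tilde X_0$ through degree $6$ are
\begin{equation}\label{eq:cover}
H_3=\Z/3\ \text{(even)},\qquad H_5=\Z/9\ \text{(odd)},\qquad H_6=\Z/3\ \text{(odd)},
\end{equation}
and that the last maps isomorphically to the subgroup generated by $\theta_1$.

We have tensor algebras
\[
H_*(\Omega M;\F_3)=T(u,v),\qquad H_*(\Omega P^4;\F_3)=T(u',v'),
\]
on primitive generators with $|u|=1$, $|v|=|u'|=2$, and $|v'|=3$. The involution acts on a word of length $n$ in $u$ and $v$ by $(-1)^n$. Let $w\colon P^4\to M$ be the even part of the Whitehead product of the inclusion $S^2\to M$ with the identity of $M$. Up to units, $\Omega w$ sends $u'$ to $u^2$ and $v'$ to $uv-vu$. In particular $w$ is an isomorphism on $\pi_3$. We use the same name for its lifts to $X_0$ and $\tilde X_0$.

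\begin{lem}\label{lem:moore}
The groups $\pi_4(P^4)$ and $\pi_5(P^4)$ vanish. There is a map $\kappa\colon P^9\to P^4$, with Hurewicz image $[u',[v',v']]$, such that every map $P^9\to P^4$ is the sum of a multiple of $\kappa$ and a map factoring through $S^6$.
\end{lem}

\begin{proof}
Cohen, Moore, and Neisendorfer \cite[Theorem 1.1]{cmn} give an equivalence
\[
\Omega P^4\simeq S^3\{3\}\times\Omega(P^7\vee P^9\vee P^{11}\vee\cdots).
\]
Here $S^3\{3\}$ is the fiber of the degree $3$ map, and the summand $P^9$ is mapped by a Whitehead product $\kappa$ with the stated Hurewicz image.

The groups $\pi_n(S^3)$ vanish for $n=4,5,7,8$, and $\pi_9(S^3)$ is generated by a composite $S^9\to S^6\to S^3$ of two copies of $\alpha_1$. Hence $\pi_n(S^3\{3\})=0$ for $n=3,4,7$, and $\pi_8(S^3\{3\})$ is generated by a composite with $\alpha_1\colon S^8\to S^5$. Similarly $\pi_8(P^7)=0$, and $\pi_9(P^7)$ is generated by $\alpha_1$ on the bottom cell. The contributions of these two factors to $[P^9,P^4]$ therefore have the form
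\[
P^9\to S^9\xrightarrow{\alpha_1}S^6\to P^4.
\]
The only other contribution is $[P^9,P^9]=\Z/3$.
\end{proof}

\begin{lem}\label{lem:wedge}
Let $B=P^4\vee P^6(9)$, with $C_2$ acting trivially on the first summand and by reflection on the second. Then $\pi_n(B)^+=\pi_n(P^4)$ for $n\le9$, and $\pi_6(B)^-=0$. The map $w$ extends to an equivariant map $B\to\tilde X_0$ which is a homology isomorphism through degree $5$.
\end{lem}

\begin{proof}
By the Hilton--Milnor theorem, for $n\le 9$ the group $\pi_n(B)$ is the sum of $\pi_n(P^4)$, of $\pi_n(P^6(9))$, and of the homotopy groups of the $6$-connected spaces $\Sigma(P^3)^{\wedge i}\wedge P^5(9)$ with $i\geq1$. All of these but the first are stable; for $\pi_9(P^6(9))$ this uses the vanishing of the Whitehead square on $S^5$. The involution therefore acts on them by $-1$. Since $\pi_6(P^6(9))=0$, the first claims follow.

The relative Hurewicz theorem for $w$, together with \eqref{eq:cover} and Lemma~\ref{lem:moore}, shows that $\pi_5(\tilde X_0)\to H_5(\tilde X_0)$ is an isomorphism. Extend a generator over $P^6(9)$ and take the odd part.
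\end{proof}

\begin{prop}\label{prop:first}
There is an odd map $h\colon P^7\to X_0$ which sends a generator of $H_6(P^7)$ to $\theta_1$, and whose composite to $M$ has Hurewicz image a multiple of $v^3$.
\end{prop}

\begin{proof}
The pair $(\tilde X_0,B)$ is $5$-connected, with $\pi_6(\tilde X_0,B)\cong H_6(\tilde X_0)$. The map $\pi_5(B)\to\pi_5(\tilde X_0)$ is injective and $\pi_6(B)^-=0$, so $\pi_6(\tilde X_0)^-\cong H_6(\tilde X_0)$. Extending a generator over $P^7$ and taking the odd part gives a map with the required effect on homology.

Its Hurewicz image is an odd primitive of degree $6$ in $T(u,v)$, and so is a linear combination of $v^3$ and $\ad(u)^4v$. The latter is the Hurewicz image of the Whitehead product of $S^2\to M$ with a map $P^6\to M$. Both of these lift to $X_0$, so their Whitehead product is zero on the homology of $X_0$. We subtract a suitable multiple of its odd part.
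\end{proof}

\section{Killing torsion}

Let $C$ be the cone on $P^7$, and define $C_2$-spaces
\[
X_1=X_0\cup_hC,\qquad Y=M\cup_h C.
\]
The homology of $X_1$ is that of $X_0$ with $\theta_1$ removed. The bundle $X_0\to M$ extends to a principal $G$-bundle $X_1'\to Y$, and
\[
X_1\subset X_1'=X_0\cup_{P^7\times G}(C\times G).
\]
The class $\theta_2$ dies in $X_1'$, because it is a unit multiple of $\theta_1b_3$. We use this to show that it is spherical in $X_1$.

\begin{lem}\label{lem:factor}
Suppose that $\omega\colon P^9\to X_1$ is even and becomes null in $Y$. Then $\omega$ factors through $S^6$.
\end{lem}

\begin{proof}
The Gysin sequence shows that $B\to\tilde X_1$ is a homology isomorphism through degree $8$, and that $H_9(\tilde X_1)=\Z/3$ is odd. Thus $\pi_n(\tilde X_1,B)^+=0$ for $n\le9$. By Lemma~\ref{lem:wedge}, $\pi_n(P^4)\to\pi_n(X_1)^+$ is bijective for $n=8$ and surjective for $n=9$. It follows that $\omega=w\omega_0$ for some $\omega_0\colon P^9\to P^4$.

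Write $\omega_0$ as in Lemma~\ref{lem:moore}. A map factoring through $S^6$ has trivial Hurewicz image, since $H_8(\Omega S^6;\F_3)=0$. To show that the coefficient of $\kappa$ is zero, it is therefore enough to show that
\[
[u^2,(uv-vu)^2]
\]
has nonzero image in $H_8(\Omega Y;\F_3)$.

By \cite{adams-hilton}, the mod-$3$ chains on $\Omega Y$ are modeled by adjoining two free generators to $T(u,v)$, whose boundaries are the Hurewicz image of $h$ and its Bockstein. These are multiples of $v^3$ and of $uv^2+vuv+v^2u$. The quotient map
\[
T(u,v)\to T(u,v)/(v^3,\ uv^2+vuv+v^2u)
\]
therefore factors through $H_*(\Omega Y;\F_3)$. If a word with exactly two $v$'s occurs in an element of this ideal, then it has at most one $u$ between them. However, $u^2vu^2v$ occurs in $[u^2,(uv-vu)^2]$ with coefficient $-1$.
\end{proof}

\begin{prop}\label{prop:second}
There is a map $h'\colon P^{13}\to X_1$ which sends a generator of $H_{12}(P^{13})$ to $\theta_2$.
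\end{prop}

\begin{proof}
Let $\Phi$ be the homotopy fiber of $X_1\to X_1'$, which is $7$-connected. The space $X_1'$ is obtained from $X_1$ by attaching $C\times G$ along $(P^7\times G)\cup(C\times *)$. Pull the path fibration of $X_1'$ back to this decomposition. Its restrictions to $G$ and to the basepoint are $\Omega Y$ and $\Omega X_1'$, and so we obtain an equivariant equivalence
\[
\Sigma\Phi\simeq\Sigma P^7\wedge Q,\qquad Q=\Omega Y/\Omega X_1'.
\]
Under it, the map $\Sigma\Phi\to X_1'/X_1=\Sigma P^7\wedge G$ is induced by the natural map $Q\to G$.

The map $\Omega X_1'\to\Omega Y$ is a circle bundle with Euler class $t$, and $Q$ is its Thom space. The class $t^3\in H^6(G;\F_3)$ pulls back to $t^2$ times the Thom class. This is nonzero, because $t$ is primitive and so $\langle t^2,v^2\rangle=2$. Choose $\zeta\in H_6(Q;\F_3)$ mapping to $b_3$. Then $[P^7]\otimes\zeta\in H_{13}(\Phi;\F_3)$ maps, up to sign, to
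\[
h_*[P^7]\cdot b_3\in H_{13}(X_1;\F_3).
\]
The integral Bockstein of this class is $\pm\theta_1b_3=\pm10\theta_2$, so it generates $H_{13}(X_1;\F_3)\cong\Z/3$.

The bottom cell $S^2\to Q$ gives a map $P^9\to\Phi$. This map is even: it is determined by its effect on homology, and $P^7$ and the Thom class are both odd. The composite $\omega\colon P^9\to X_1$ is null in $X_1'$, and so it factors through $S^6$ by Lemma~\ref{lem:factor}.

The space $Q/S^2$ is $2$-connected, and the map from the mod-$3$ Moore spectrum to $H\F_3$ is $3$-connected. Hence $\zeta$ is represented by a stable map $P^6\to Q/S^2$. Smash this with $P^7$, and precompose with a map $P^{13}\to P^7\wedge P^6$ carrying the top class. We get a stable map $P^{13}\to\Phi/P^9$, or equivalently a stable map
\[
D=P^9\cup_\gamma\mathrm{Cone}(P^{12})\to\Phi
\]
for some $\gamma$. It extends the map on $P^9$, and sends the top class to $[P^7]\otimes\zeta$. Both $\gamma$ and this map exist unstably, by the Freudenthal theorem. We obtain $f\colon D\to X_1$ which extends $\omega$ and is nonzero on $H_{13}(-;\F_3)$.

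On the other hand, $[P^{12},S^6]=0$ because $\pi_{12}(S^6)=0$ and $\pi_{11}(S^6)=\Z$. Thus $\omega$ has a second extension $f'\colon D\to S^6\to X_1$, which is zero on $H_{13}(-;\F_3)$. The two extensions differ by the coaction of a map $h'\colon P^{13}\to X_1$, and $h'$ is nonzero on $H_{13}(-;\F_3)$. Up to sign, this is the required map.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:false}]
Let $X_2$ be the cofiber of $h'$. Through degree $17$, its homology is that of $X_0$ modulo torsion. Choose a homology skeleton $X_3\to X_2$ with one cell in each of the dimensions $0,2,\dots,16$. The map $\CP^8\to X_2$ lifts to $X_3$, and we set
\[
X=X_3\cup_{\CP^8}\CP^9.
\]
By Proposition~\ref{prop:homology}, $H^*(X)$ embeds in $\Z[t]/(t^{10})$ as the span of the $t^m$ with $3\mid m$ and the $3t^m$ with $3\nmid m$. Taking $x=t^3$, $y=3t$, and $z=3t^2$ gives the stated ring modulo $3$. Finally, a simply connected space with finitely many $3$-local cells is the localization of a finite complex.
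\end{proof}

\section{Periodic unstable algebras}

We now fix an arbitrary prime $p$, and take all cohomology with coefficients in $\F_p$. Write $Z=\Z/p$, and let $t\in H^2(BZ)$ be the Bockstein of a generator of $H^1(BZ)$.

Say that a connected unstable algebra $K$ is \emph{periodic} if there is a class $x\in K^k$, with $k>0$, such that multiplication by $x$ is a bijection $K^i\to K^{i+k}$ for all $i\geq0$. We do not assume that $K$ has finite type.

In this case $K$ is the nonnegative part of $K[x^{-1}]$. Any homogeneous $y$ satisfies $y^k\in\F_p\cdot x^{|y|}$, and so is either nilpotent or a unit in $K[x^{-1}]$. Thus $x$ is a scalar multiple of a power of a unit of least positive degree, which we call the \emph{period} of $K$. We assume from now on that $k$ is the period and that $k>1$. Then $K$ modulo its nilpotent elements is $\F_p[x]$.

\begin{lem}\label{lem:union}
The algebra $K$ is a filtered union of Noetherian unstable subalgebras containing $x$.
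\end{lem}

\begin{proof}
Choose $n$ with $p^n>k$, and let $\mathcal B$ be the finite subalgebra of the Steenrod algebra generated by $\beta$ and the $P^i$ with $i<p^n$. (At $p=2$, read $\Sq^i$ for $P^i$.) It acts linearly over $\F_p[x^{p^n}]$, so its action extends to $K[x^{-1}]$.

Given a finite set $S$ of homogeneous elements containing $x$, let $R$ be the subalgebra of $K[x^{-1}]$ generated by $\mathcal B S$ and $x^{-p^n}$. It is closed under $\mathcal B$ and finite over $\F_p[x^{\pm1}]$. Its nonnegative part is therefore Noetherian and generated in degrees at most $k$. The operations $P^i$ with $i\ge p^n$ vanish on these generators by instability, so the Cartan formula shows that the nonnegative part is closed under all Steenrod operations.
\end{proof}

We recall two results on a connected Noetherian unstable algebra $R$. Rector's category consists of the finite maps $\phi\colon R\to H^*(BU)$, with $U$ elementary abelian.
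\begin{itemize}
\item The map $R\to\lim H^*(BU)$ is an $F$-isomorphism \cite{rector,hls}. Every map $R\to H^*(BU)$ is inflated from a finite one on a quotient of $U$ \cite{dw}.
\item Let $T_U(R;\phi)$ be the component of Lannes' functor at $\phi$. The map $R\to\lim T_U(R;\phi)$, with the limit taken over the objects with $U\neq0$, has finite kernel and cokernel \cite{henn}.
\end{itemize}

\begin{prop}\label{prop:algebra}
We have $k=2\lambda p^r$ with $\lambda\mid p-1$ and $r\geq0$. Moreover:
\begin{enumerate}
\item There is a map $\phi\colon K\to H^*(BZ)$ with $\phi(x)\ne0$, whose stabilizer $\mu\subset\mathrm{Aut}(Z)$ has order $\lambda$.
\item Any map $K\to H^*(BU)$ sends $x$ to a scalar multiple of $(\beta\ell)^{k/2}$, for some $\ell\in H^1(BU)$.
\item The map $K\to T_Z(K;\phi)^\mu$ becomes an isomorphism after inverting $x$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $R$ be one of the subalgebras of Lemma~\ref{lem:union}. Modulo nilpotents it is a domain of dimension one. Its Rector category thus has a single nontrivial isomorphism class $\phi\colon R\to H^*(BZ)$, and $R\to H^*(BZ)^\mu$ is an $F$-isomorphism, where $\mu$ is the stabilizer of $\phi$. This gives $k=2|\mu|p^r$, and the three claims for $R$.

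The group $\mu$ depends only on $k$, so the finite maps $R\to H^*(BZ)$ are in bijection for all $R$. We may therefore pass to the union, using that $T_Z$ preserves filtered colimits.
\end{proof}

\section{Periodic profinite spaces}

A $p$-profinite space is a pro-object in spaces with finitely many components and finitely many nonzero homotopy groups, all finite $p$-groups. Its cochains are the colimit of those of its terms. In this setting Lannes' theorems \cite{lannes} hold without finiteness hypotheses \cite{morel}. Every map of unstable algebras $\phi\colon H^*(X)\to H^*(BU)$ is realized by a map $BU\to X$, unique up to homotopy, and the corresponding component of $\Map(BU,X)$ has cohomology $T_U(H^*(X);\phi)$.

Suppose that $X$ is a $p$-profinite space and that $K=H^*(X)$ is periodic, with period $k=2\lambda p^r$ as above. Our goal is to show that $r=0$ if $p$ is odd, and that $r\le1$ if $p=2$. We assume for contradiction, throughout this section, that $r$ is larger than this.

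Let $X'$ be the component of $\Map(BZ,X)$ at $\phi$, and let $K'=H^*(X')$. The group $BZ\rtimes\mu$ acts on $X'$. We say that an element has \emph{weight} $n$ if $\mu$ acts on it as it does on $t^n$; this depends only on $n$ modulo $\lambda$. Restriction to an orbit gives a $\mu$-equivariant map of $H^*(BZ)$-comodule algebras
\[
\rho\colon K'\to H^*(BZ)
\]
which extends $\phi$. Its image $A$ is a sub-Hopf algebra closed under Steenrod operations. Write $J$ for its kernel.

Each quotient $J^n/J^{n+1}$ is an $A$-module with a compatible coaction of $H^*(BZ)$. By the structure theorem for relative Hopf modules \cite{takeuchi}, it is free over $A$. As an $H_*(BZ)$-module, it is coinduced from
\[
W_n=J^n/J^{n+1}\otimes_A\F_p
\]
along the subalgebra dual to $H^*(BZ)\otimes_A\F_p$. The $J$-adic filtration is finite in each degree, so any element whose image under $\rho$ is a nonzero power of $t$ is a nonzerodivisor on $K'$. (This is a form of Duflot's argument, as in \cite{broto-henn}.)

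\begin{lem}\label{lem:weights}
We have $A=\F_p[t^{p^r}]$. For every $m\geq1$, the weight $m$ part of $W=\bigoplus W_n$ vanishes in degrees at least $2p^rm$.
\end{lem}

\begin{proof}
Since $x$ is a nonzerodivisor on $K'$, Proposition~\ref{prop:algebra} gives
\[
K\subset(K')^\mu\subset K[x^{-1}]^{\ge0}=K.
\]
Therefore $A^\mu=\phi(K)$, whose first nonnilpotent element of positive degree is $t^{\lambda p^r}$. In particular $A$ does not contain $t$, and so it does not contain the generator of $H^1(BZ)$. Thus $A$ is polynomial on some $t^{p^j}$, and necessarily $j=r$.

Choose $x'\in K'$ of weight $1$ with $\rho(x')=t^{p^r}$. Then $x'$ is a nonzerodivisor, $(x')^\lambda$ is a nonzero multiple of $x$, and $W$ is the associated graded of a filtration on $K'/x'K'$. Suppose that $f\in K'$ has weight $m$ and degree at least $2p^rm$. Choose $j\ge0$ with $m+j=\lambda q$. Then $(x')^jf$ lies in $K$ and has degree at least $qk$, so it is divisible by $x^q$. Cancelling $(x')^j$ shows that $f$ is divisible by $x'$.
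\end{proof}

Let $Y=X'_{hBZ}$ be the Borel construction, so that there is a fibration
\[
X'\to Y\to K(Z,2).
\]
Write $\iota$ for the fundamental class of $K(Z,2)$. When $p=2$, the cohomology of $K(Z,2)$ is polynomial on the classes $\tau_0=\iota$ and $\tau_{i+1}=\Sq^{2^i}\tau_i$. When $p$ is odd, it has a single algebra generator in degree $2p^r+2$, namely
\[
L=\beta P^{p^{r-1}}\cdots P^1\beta\iota.
\]

\begin{lem}\label{lem:nilpotent}
If $p$ is odd, then $L$ is nilpotent in $H^*(Y)$. If $p=2$, then there is a polynomial $F$ such that $\tau_r+F(\tau_0,\tau_1)$ is nilpotent in $H^*(Y)$.
\end{lem}

\begin{proof}
An element of an unstable algebra is nilpotent if it is killed by all maps to the cohomology of elementary abelian groups \cite{hls}. We therefore consider a map $BE\to Y$ with $E$ elementary abelian. The class $\iota$ defines a central extension $\tilde E$ of $E$ by $Z$, and we obtain a map $B\tilde E\to X'\to X$ restricting to $\phi$ on $BZ$.

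Let $U$ be an elementary abelian subgroup of $\tilde E$ containing $Z$. It is normal, and $x$ restricts on it to a multiple of $(\beta\ell)^{k/2}$ with $\ell|_Z\ne0$. This class is invariant under conjugation, so $\ker\ell$ is normal. It meets the commutator subgroup trivially, and so it is central. Hence $U$ is central.

It follows that the elements of order dividing $p$ form a central subgroup $Z\times N$. As $p$th powers lie in $Z$, the quotient $\tilde E/N$ has only one subgroup of order $p$. It is therefore $\Z/p$, $\Z/p^2$, or, when $p=2$, the quaternion group of order $8$. The extension $\tilde E$ is pulled back from this one.

If $p$ is odd, we conclude that $\beta\iota$ restricts to zero on $BE$, and hence so does $L$. If $p=2$, then $\iota$ restricts to $a^2+ab+b^2$ for some $a,b\in H^1(BE)$, possibly dependent. For independent $a$ and $b$, the images of $\tau_0$ and $\tau_1$ generate the Dickson algebra $\F_2[a,b]^{GL_2(\F_2)}$, which is closed under Steenrod operations. So the image of $\tau_r$ is a polynomial $F$ in those of $\tau_0$ and $\tau_1$, and the same $F$ works for all $E$.
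\end{proof}

\begin{prop}\label{prop:profinite}
If the cohomology of a $p$-profinite space is periodic, then its period is $1$, $2$, or $4$ when $p=2$, and is $2\lambda$ with $\lambda\mid p-1$ when $p$ is odd.
\end{prop}

\begin{proof}
We derive a contradiction from our standing assumption on $r$.

The Pontryagin algebra $C_*(BZ)$ is the bar construction on $\F_p[Z]$, which is strictly commutative and has divided powers. Choosing cycles in degrees $1$ and $2$ which are eigenvectors for $\mu$ gives an equivariant quasi-isomorphism of algebras $H_*(BZ)\to C_*(BZ)$ \cite{cartan}. Let $b_n\in H_{2n}(BZ)$ be dual to $t^n$, and let $\Lambda$ be the span of the $b_n$ with $p^{r-1}\mid n$. This algebra is a tensor factor of $H_*(BZ)$, and
\[
\Lambda=\Lambda_0\otimes\Lambda_1,\qquad \Lambda_0=\F_p[b_{p^{r-1}}]/(b_{p^{r-1}}^p),
\]
where $\Lambda_1$ is spanned by the $b_n$ with $p^r\mid n$. The algebra $\Ext_{\Lambda_0}(\F_p,\F_p)$ has a basis of elements $\xi^n$ and $e\xi^n$. The classes $e$ and $\xi$ have Ext-degrees $1$ and $2$ and total degrees $2p^{r-1}+1$ and $2p^r+2$, and both have weight $1$. When $p=2$ we have $\xi=e^2$.

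The cochains on $Y$ are $\RHom_{C_*(BZ)}(\F_p,C^*(X'))$. Restricting to $\Lambda$ gives a commutative square
\[
\begin{array}{ccc}
H^*(K(Z,2))&\longrightarrow&H^*(Y)\\
\downarrow&&\downarrow\\
\Ext_\Lambda(\F_p,\F_p)&\longrightarrow&H^*\RHom_\Lambda(\F_p,C^*(X')).
\end{array}
\]
The left map is a surjection of rings. For degree reasons it sends $L$ to a nonzero multiple of $\xi$ when $p$ is odd. When $p=2$ it sends $\tau_r$ to $e$, and it kills $\tau_0$ and $\tau_1$ because $r\ge2$. By Lemma~\ref{lem:nilpotent}, some power $\xi^N$ maps to zero along the bottom.

Now consider the $\mu$-equivariant spectral sequence
\[
\Ext_\Lambda(\F_p,K')\Longrightarrow H^*\RHom_\Lambda(\F_p,C^*(X')),
\]
which converges because it lies in the first quadrant. The description of $J^n/J^{n+1}$ as a coinduced module gives
\[
\Ext_\Lambda(\F_p,J^n/J^{n+1})\cong\Ext_{\Lambda_0}(\F_p,W_n).
\]
Taking $n=0$, where $W_0=\F_p$, shows that the permanent cycle $\xi^N\cdot1$ is nonzero at $E_2$. It must therefore be hit by a differential.

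The source of this differential has weight $N$, total degree $N(2p^r+2)-1$, and Ext-degree at most $2N-2$. That part of the $E_2$-term has a finite filtration by subquotients of the spans of the following elements, with $f\in W$:
\begin{itemize}
\item $f\xi^{N-m}$ with $m\geq1$, where $f$ has weight $m$ and degree
\[
m(2p^r+2)-1\ \geq\ 2p^rm;
\]
\item $fe\xi^{N-m}$ with $m\geq2$, where $f$ has weight $m-1$ and degree
\[
m(2p^r+2)-2p^{r-1}-2\ \geq\ 2p^r(m-1).
\]
\end{itemize}
In both cases $f=0$ by Lemma~\ref{lem:weights}. This is the desired contradiction.
\end{proof}

\section{Limits of cochain algebras}

We recall Mandell's theorem \cite{mandell}, in the form without finiteness or connectivity hypotheses proved by Lurie \cite[\S3.5]{lurie}.

\begin{thm}\label{thm:mandell}
Let $\mathcal A$ be an $E_\infty$ algebra over $\F_p$ with $\pi_i\mathcal A=0$ for $i>0$, on whose homotopy groups the power operation $P^0$ is the identity. Then $\mathcal A\otimes\cF_p$ is equivalent, as an $E_\infty$ algebra over $\cF_p$, to $C^*(X;\cF_p)$ for some $p$-profinite space $X$.
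\end{thm}

As in \cite{lawson}, taking the fixed points of $P^0$ then identifies the ring $\pi_{-*}\mathcal A$ with $H^*(X;\F_p)$.

\begin{prop}\label{prop:limit}
Suppose that for each $n>k$ we have a connected space $X_n$ and a nonzero class $x_n\in H^k(X_n)$ inducing periodicity up to degree $n$. Let $\mathcal U$ be a nonprincipal ultrafilter on the set of such $n$. Then the degreewise ultraproduct $K=\prod_{\mathcal U}H^*(X_n)$ is the cohomology ring of a $p$-profinite space, and multiplication by $x=(x_n)$ is a bijection $K^i\to K^{i+k}$ for all $i\geq0$.
\end{prop}

\begin{proof}
Form the $E_\infty$ algebra
\[
\mathcal A=\colim_{S\in\mathcal U}\prod_{n\in S}C^*(X_n;\F_p).
\]
Homotopy groups and power operations commute with products and filtered colimits. Hence $\pi_{-*}\mathcal A=K$, with $P^0$ acting as the identity, and Theorem~\ref{thm:mandell} applies. We have $K^0=\F_p$. For each fixed $i$, multiplication by $x_n$ is bijective on $H^i(X_n)$ for all but finitely many $n$, so the same holds for $x$ on $K^i$.
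\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:true}]
If no constant works, we can choose $X_n$ and $x_n$ as in Proposition~\ref{prop:limit} so that the conclusion of the theorem fails for every $x_n$. By Propositions~\ref{prop:limit} and \ref{prop:profinite}, there is an equation $x=ay^m$ in $K$, where $a\in\F_p$ and $y=(y_n)$ has one of the permitted degrees. Then $x_n=ay_n^m$ for all $n$ in some member of $\mathcal U$, which contradicts the choice of the $x_n$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{adams} J. F. Adams, \emph{On the non-existence of elements of Hopf invariant one}, Ann. of Math. 72 (1960), 20--104.

\bibitem{adams-hilton} J. F. Adams and P. J. Hilton, \emph{On the chain algebra of a loop space}, Comment. Math. Helv. 30 (1956), 305--330.

\bibitem{abn} J. Aguad\'e, C. Broto, and D. Notbohm, \emph{Homotopy classification of spaces with interesting cohomology and a conjecture of Cooke, I}, Topology 33 (1994), 455--492.

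\bibitem{broto-henn} C. Broto and H.-W. Henn, \emph{Some remarks on central elementary abelian $p$-subgroups and cohomology of classifying spaces}, Quart. J. Math. Oxford 44 (1993), 155--163.

\bibitem{cartan} H. Cartan, \emph{Alg\`ebres d'Eilenberg--Mac Lane et homotopie}, S\'eminaire Henri Cartan 7, 1954--55.

\bibitem{cmn} F. R. Cohen, J. C. Moore, and J. A. Neisendorfer, \emph{Torsion in homotopy groups}, Ann. of Math. 109 (1979), 121--168.

\bibitem{dw} W. G. Dwyer and C. W. Wilkerson, \emph{A cohomology decomposition theorem}, Topology 31 (1992), 433--443.

\bibitem{harper-kennard} J. R. Harper and L. Kennard, \emph{Extending Adams' theorem from singly generated to periodic cohomology}, preprint, 2024.

\bibitem{henn} H.-W. Henn, \emph{Commutative algebra of unstable $K$-modules, Lannes' $T$-functor and equivariant mod-$p$ cohomology}, J. Reine Angew. Math. 478 (1996), 189--215.

\bibitem{hls} H.-W. Henn, J. Lannes, and L. Schwartz, \emph{The categories of unstable modules and unstable algebras over the Steenrod algebra modulo nilpotent objects}, Amer. J. Math. 115 (1993), 1053--1106.

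\bibitem{kennard} L. Kennard, \emph{On the Hopf conjecture with symmetry}, Geom. Topol. 17 (2013), 563--593.

\bibitem{lannes} J. Lannes, \emph{Sur les espaces fonctionnels dont la source est le classifiant d'un $p$-groupe ab\'elien \'el\'ementaire}, Publ. Math. IH\'ES 75 (1992), 135--244.

\bibitem{lawson} T. Lawson, \emph{A note on $H_\infty$ structures}, Proc. Amer. Math. Soc. 143 (2015), 3177--3181.

\bibitem{liulevicius} A. Liulevicius, \emph{The factorization of cyclic reduced powers by secondary cohomology operations}, Mem. Amer. Math. Soc. 42 (1962).

\bibitem{lurie} J. Lurie, \emph{Derived algebraic geometry XIII: Rational and $p$-adic homotopy theory}, preprint, 2011.

\bibitem{mandell} M. A. Mandell, \emph{$E_\infty$ algebras and $p$-adic homotopy theory}, Topology 40 (2001), 43--94.

\bibitem{morel} F. Morel, \emph{Ensembles simpliciaux profinis et interpr\'etation g\'eom\'etrique du foncteur $T$}, Bull. Soc. Math. France 124 (1996), 347--373.

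\bibitem{rector} D. L. Rector, \emph{Noetherian cohomology rings and finite loop spaces with torsion}, J. Pure Appl. Algebra 32 (1984), 191--217.

\bibitem{sy} N. Shimada and T. Yamanoshita, \emph{On triviality of the mod $p$ Hopf invariant}, Japan. J. Math. 31 (1961), 1--25.

\bibitem{takeuchi} M. Takeuchi, \emph{Relative Hopf modules---equivalences and freeness criteria}, J. Algebra 60 (1979), 452--471.

\bibitem{toda} H. Toda, \emph{Composition methods in homotopy groups of spheres}, Ann. of Math. Studies 49, Princeton University Press, 1962.

\bibitem{toda-note} H. Toda, \emph{Note on cohomology ring of certain spaces}, Proc. Amer. Math. Soc. 14 (1963), 89--95.

\bibitem{wilking} B. Wilking, \emph{Torus actions on manifolds of positive sectional curvature}, Acta Math. 191 (2003), 259--297.

\end{thebibliography}

\end{document}
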